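\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\rZ}{\mathrm{Z}}

\title{Quasi-stationary distributions of explosive CSBP:\\
a short proof through the residual lifetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Labb\'e's classification of the quasi-stationary distributions and conditional limits of an explosive continuous-state branching process. It rests on one identity: up to a change of variable, the Laplace transform of the conditioned population is the survival function of its residual lifetime. Existence follows by integrating this identity in time, with no case distinction and no approximation of the branching mechanism.
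\end{abstract}

\section{Introduction}
Let $(\rZ_t,t\geq0)$ be a continuous-state branching process (CSBP), and write $\bbP_x$, or $\bbP_\mu$, for its law when it starts from a point $x$, or from a distribution $\mu$. This is a c\`adl\`ag Markov process on $[0,\infty]$, absorbed at $0$ and at $\infty$, such that for $t\geq0$ and $x,\lambda\in(0,\infty)$
\begin{equation}\label{EqSemigroup}
\bbE_x[e^{-\lambda\rZ_t}]=e^{-x\,u(t,\lambda)},\qquad
\partial_tu(t,\lambda)=-\Psi(u(t,\lambda)),\qquad u(0,\lambda)=\lambda .
\end{equation}
The branching mechanism $\Psi$ is the convex function
\[
\Psi(v)=\gamma v+\frac{\sigma^2}{2}v^2+\int_{(0,\infty)}\big(e^{-vh}-1+vh\mathbf 1_{\{h<1\}}\big)\,\nu(dh),
\]
where $\gamma\in\mathbb R$, $\sigma\geq0$ and $\int(1\wedge h^2)\,\nu(dh)<\infty$; see \cite{Grey,Kyprianou}. Let $\rT_\infty$ be the hitting time of $\infty$ and $\rT$ that of $\{0,\infty\}$. A probability measure $\mu$ on $(0,\infty)$ is a \textit{quasi-stationary distribution} (QSD) if $\bbP_\mu(\rZ_t\in\cdot\,|\,\rT>t)=\mu$ for all $t\geq0$. It has \textit{rate of decay} $\beta$ if $\bbP_\mu(\rT>t)=e^{-\beta t}$ for all $t\geq0$.

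Throughout the paper we assume that $\rT=\rT_\infty<\infty$ almost surely, and we put $\psi:=-\Psi$. It is classical \cite{Grey} that then
\begin{equation}\label{EqPhi}
\psi>0\mbox{ on }(0,\infty)\qquad\mbox{and}\qquad
\Phi(\lambda):=\int_0^\lambda\frac{dv}{\psi(v)}<\infty\quad\mbox{for all }\lambda\geq0 .
\end{equation}
Indeed, $\psi(\lambda)\leq0$ would give $u(t,\lambda)\leq\lambda$ for all $t$, whereas explosion forces $u(t,\lambda)\to\infty$. So $\int_\lambda^{u(t,\lambda)}dv/\psi(v)=t$, and one lets $\lambda\downarrow0$ at a time $t$ for which $u(t,0+)=-\log\bbP_1(\rZ_t<\infty)$ is positive.

Since $\Psi(v)/v$ is bounded above, we also have $\sigma=0$ and $\int_{(0,1)}h\,\nu(dh)<\infty$. Thus
\[
\psi(v)=-Dv+\int_{(0,\infty)}(1-e^{-vh})\,\nu(dh),\qquad D:=\lim_{v\to\infty}\Psi(v)/v\leq0 .
\]
In particular, the limit $\psi(+\infty)$ equals $\nu(0,\infty)$ whenever it is finite.

\subsection{Earlier work: extinction and explosion}
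For a CSBP that dies out, the conditional limits and the QSD were found by Li~\cite{Li} and Lambert~\cite{Lambert}. The explosive case was solved by Labb\'e~\cite{Labbe}, and the three theorems below are his. The main work in his proof of Theorem~\ref{ThQSD} is the existence of the QSD, which he obtains in two stages. When $\Psi$ is bounded, they arise as long-time limits of conditioned laws. When $\Psi$ is unbounded those limits are degenerate. He then builds bounded mechanisms $\Psi_\epsilon$, by removing the small jumps and replacing the drift with jumps, applies the first stage to each of them, and lets $\epsilon\downarrow0$. We know of no other complete proof in the literature.

Our argument borrows several ideas. Formula (\ref{EqFlow}) below, and the substitution $t=\Phi(\lambda)$ that gives uniqueness, are in \cite{Labbe}. The link between Green measures and residual lifetimes underlies the renewal method of Ferrari, Kesten, Mart\'inez and Picco~\cite{FKMP} for Markov chains. Yamato~\cite{Yamato} reduced convergence to a QSD to the tail of the lifetime, for diffusions whose lifetime determines the initial law. In the extinction case, Liu, Ren and Yang~\cite{LRY} used scale functions to find the limit of the Green measure of a CSBP as the starting point tends to $\infty$. We shall send the starting point to $0$.

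\subsection{Main results: the explosive case revisited}
Our purpose is to give a simpler proof of the main theorem of \cite{Labbe}.

\begin{theorem}\label{ThQSD}
Assume that $\rT=\rT_\infty<\infty$ almost surely. Every $\beta>0$ is the rate of decay of exactly one QSD $\mu_\beta$, and there are no other QSD. The law $\mu_\beta$ is infinitely divisible and is determined by
\begin{equation}\label{EqQSD}
\int_{(0,\infty)}e^{-\lambda y}\,\mu_\beta(dy)=e^{-\beta\Phi(\lambda)},\qquad\lambda\geq0 .
\end{equation}
Moreover, for every $x\in(0,\infty)$, as $t\to\infty$:
\begin{enumerate}
\item[\rm(i)] if $\Psi(+\infty)>-\infty$, then $\bbP_x(\rZ_t\in\cdot\,|\,\rT>t)$ converges weakly to $\mu_{x\nu(0,\infty)}$;
\item[\rm(ii)] if $\Psi(+\infty)=-\infty$, then $\bbP_x(\rZ_t\leq b\,|\,\rT>t)\to0$ for every $b\in(0,\infty)$.
\end{enumerate}
\end{theorem}

All parts of the theorem are read off the single identity (\ref{EqKey}). The new step is the proof of existence. It is one telescoping integral, valid for bounded and unbounded $\Psi$ alike and independent of the long-time limits. Beyond (\ref{EqSemigroup}) and (\ref{EqPhi}), the proof uses only the convexity of $\Psi$; the L\'evy--Khintchine form serves just to give the name $\nu(0,\infty)$ to the constant $\psi(+\infty)$.

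The only outside results needed are the uniqueness and continuity theorems for Laplace transforms \cite[Section XIII.1]{Feller}. The first says that a probability measure on $[0,\infty)$ is determined by its transform. The second says that if the transforms of a sequence of such measures converge pointwise on $(0,\infty)$ to a function $g$ with $g(0+)=1$, then the sequence converges weakly to a probability measure with transform $g$.

Existence can also be derived from the theory of subordinators, and we do not claim that route as ours. If $U$ is the potential measure of a subordinator with exponent $\psi$, then $1/\psi$ is the Laplace transform of $U$ (see \cite[Chapter III]{Bertoin} or \cite[Section 2.3.2]{FR}). Integration gives $\Phi(\lambda)=U(\{0\})\lambda+\int_{(0,\infty)}(1-e^{-\lambda y})\,U(dy)/y$, and the L\'evy--Khintchine theorem applies. That route identifies the L\'evy measure of $\mu_\beta$, but it brings in a second process and its potential theory, and it settles existence only. The proof below does without these tools and reuses a formula that the rest of the theorem needs anyway.

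The same approach also gives quick proofs of the other two theorems of \cite{Labbe} on explosive CSBP. The first identifies the $Q$-process.

\begin{theorem}\label{ThQ}
For all $x,t,\epsilon\in(0,\infty)$,
\[
\lim_{s\to\infty}\bbP_x\Big(\sup_{r\leq t}\big|\rZ_r-xe^{-Dr}\big|>\epsilon\;\Big|\;\rT>s\Big)=0 .
\]
Hence the $Q$-process exists and is the deterministic CSBP with mechanism $v\mapsto Dv$.
\end{theorem}

The second gives a rescaling in case (ii).

\begin{theorem}\label{ThRV}
Let $\Psi(v)=-v^{1-\alpha}L(v)$, where $\alpha\in(0,1)$ and $L$ is slowly varying at $0$, and let $\Psi(+\infty)=-\infty$. If $f$ is a positive function with $f(t)\Psi(1/f(t))\sim\Psi(u(t,0+))$ as $t\to\infty$, then for all $x,\lambda\in(0,\infty)$
\[
\lim_{t\to\infty}\bbE_x\big[e^{-\lambda\rZ_t/f(t)}\,\big|\,\rT>t\big]=e^{-x\lambda^\alpha/\alpha}.
\]
\end{theorem}

\paragraph{Organisation of the paper.}
Section~\ref{SecQSD} contains the whole proof of Theorem~\ref{ThQSD}. Theorems~\ref{ThQ} and~\ref{ThRV} are proved in Section~\ref{SecFurther}.

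\section{Quasi-stationary distributions and the residual lifetime}\label{SecQSD}
The function $\psi$ is concave and positive on $(0,\infty)$, so it is non-decreasing and grows at most linearly. Hence $\Phi$ is an increasing homeomorphism of $[0,\infty)$. Denote its inverse by $t\mapsto a_t$. Then $a_0=0$ and $a_t'=\psi(a_t)$, so $a$ is convex and increases to $\infty$.

By (\ref{EqSemigroup}) we have $\Phi(u(t,\lambda))=t+\Phi(\lambda)$. Inverting $\Phi$, and then letting $\lambda\downarrow0$ in (\ref{EqSemigroup}), we get
\begin{equation}\label{EqFlow}
u(t,\lambda)=a_{t+\Phi(\lambda)}\qquad\mbox{and}\qquad
\bbP_x(\rT>t)=\bbP_x(\rZ_t<\infty)=e^{-xa_t}.
\end{equation}

\begin{lemma}\label{LemKey}
For every probability measure $\mu$ on $(0,\infty)$ and all $t\geq0$, $\lambda>0$,
\begin{equation}\label{EqKey}
\bbE_\mu\big[e^{-\lambda\rZ_t};\,\rT>t\big]=\bbP_\mu\big(\rT>t+\Phi(\lambda)\big).
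\end{equation}
\end{lemma}

\begin{proof}
Since $e^{-\lambda\rZ_t}=0$ on $\{\rT\leq t\}$, both sides equal $\int\exp(-xa_{t+\Phi(\lambda)})\,\mu(dx)$ by (\ref{EqSemigroup}) and (\ref{EqFlow}).
\end{proof}

\subsection{Proof of Theorem \ref{ThQSD}}
\textit{Characterisation.} By (\ref{EqKey}), the Laplace transforms of $\mu$ and of $\bbP_\mu(\rZ_t\in\cdot\,|\,\rT>t)$ at $\lambda$ are
\[
\bbP_\mu(\rT>s)\qquad\mbox{and}\qquad\bbP_\mu(\rT>t+s\,|\,\rT>t),\qquad\mbox{where }s=\Phi(\lambda),
\]
and $s$ ranges over all of $(0,\infty)$. So $\mu$ is a QSD if and only if $\rT$ is memoryless under $\bbP_\mu$, that is, exponential with some parameter $\beta\in(0,\infty)$. This happens with parameter $\beta$ if and only if $\mu$ has Laplace transform $e^{-\beta\Phi}$, a condition that at most one $\mu$ satisfies.

\medskip
\noindent\textit{Existence.} For $x>0$, consider the Green measure $G_x:=\int_0^\infty\bbP_x(\rZ_t\in\cdot\,,\,\rT>t)\,dt$ on $(0,\infty)$. Its mass $\int_0^\infty e^{-xa_t}dt$ is finite, because $a_t\geq ta_1$ for $t\geq1$. Integrating (\ref{EqKey}) in time gives
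\[
\int(1-e^{-\lambda y})\,G_x(dy)
=\int_0^\infty\Big[\bbP_x(\rT>t)-\bbP_x\big(\rT>t+\Phi(\lambda)\big)\Big]dt
=\int_0^{\Phi(\lambda)}e^{-xa_t}\,dt
\;\underset{x\downarrow0}{\longrightarrow}\;\Phi(\lambda).
\]
The compound Poisson law with jump measure $\beta G_x$ has Laplace transform $\exp\big(-\beta\int(1-e^{-\lambda y})\,G_x(dy)\big)$, which therefore tends to $e^{-\beta\Phi(\lambda)}$. As $\Phi(0+)=0$, the continuity theorem shows that $e^{-\beta\Phi}$ is the transform of a probability measure $\mu_\beta$ on $[0,\infty)$. This measure has no atom at $0$ since $\Phi(+\infty)=\infty$. It is infinitely divisible since $\mu_\beta=(\mu_{\beta/n})^{*n}$ for every $n$.

\medskip
\noindent\textit{Conditional limits.} By (\ref{EqKey}), (\ref{EqFlow}) and $a'=\psi(a)$,
\begin{equation}\label{EqHazard}
\bbE_x\big[e^{-\lambda\rZ_t}\,\big|\,\rT>t\big]
=\exp\Big(-x\int_0^{\Phi(\lambda)}\psi(a_{t+r})\,dr\Big).
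\end{equation}
As $t\to\infty$ the integrand increases to $\psi(+\infty)$, so the right-hand side tends to $e^{-x\psi(+\infty)\Phi(\lambda)}$. In case (i) this is the transform of $\mu_{x\nu(0,\infty)}$, and the continuity theorem applies. In case (ii) it is $0$, and $\bbP_x(\rZ_t\leq b\,|\,\rT>t)\leq e^{b}\,\bbE_x[e^{-\rZ_t}\,|\,\rT>t]\to0$.\qed

\section{The $Q$-process and the rescaled limit}\label{SecFurther}
By concavity, $\psi'(v)$ decreases to $-D\geq0$ as $v\to\infty$. Also $u(r,v)\geq v$ and $\partial_r\log\psi(u(r,v))=\psi'(u(r,v))$. Differentiating $\Phi(u(t,v))=t+\Phi(v)$ in $v$, we obtain for all $t\geq0$ and $v>0$
\begin{equation}\label{EqDerivative}
\partial_vu(t,v)=\frac{\psi(u(t,v))}{\psi(v)}
=\exp\Big(\int_0^t\psi'(u(r,v))\,dr\Big)\in\big[e^{-Dt},\,e^{\psi'(v)t}\big].
\end{equation}

\subsection{Proof of Theorem \ref{ThQ}}
Let $s>r\geq0$ and $b:=a_{s-r}$. The Markov property and (\ref{EqFlow}) give
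\[
\bbE_x\big[e^{-\lambda\rZ_r}\,\big|\,\rT>s\big]
=\frac{\bbE_x[e^{-(\lambda+b)\rZ_r}]}{\bbE_x[e^{-b\rZ_r}]}
=\exp\Big(-x\int_b^{b+\lambda}\partial_vu(r,v)\,dv\Big).
\]
When $s\to\infty$ we have $b\to\infty$, and by (\ref{EqDerivative}) this expression tends to $\exp(-\lambda xe^{-Dr})$. So, for each fixed $r$, $\rZ_r$ converges to $xe^{-Dr}$ in $\bbP_x(\cdot\,|\,\rT>s)$-probability.

Next, $u(r,\lambda)\geq\lambda$ gives $\bbP_y(\rZ_r\leq y-\delta)\leq e^{-\lambda\delta}$ for all $y,\delta,\lambda>0$, so $\rZ_r\geq y$ almost surely under $\bbP_y$. By the Markov property and right-continuity, the paths of $\rZ$ are non-decreasing. Since the limit is continuous, comparison along a fine finite grid of $[0,t]$ makes the convergence uniform.\qed

\subsection{Proof of Theorem \ref{ThRV}}
We have $f(t)\psi(1/f(t))\sim\psi(a_t)\to\infty$, and $\psi(v)/v$ is bounded on $[c,\infty)$ for each $c>0$. Hence $f(t)\to\infty$ and $s_t:=\Phi(\lambda/f(t))\to0$. Karamata's theorem \cite[Proposition 1.5.10]{BGT}, with the variable inverted, states that $\int_0^vw^{\alpha-1}L(w)^{-1}dw\sim v^\alpha/(\alpha L(v))$ as $v\downarrow0$. In other words $\Phi(v)\sim v/(\alpha\psi(v))$, and so
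\[
s_t\,\psi(a_t)\sim\frac{\lambda\,\psi(1/f(t))}{\alpha\,\psi(\lambda/f(t))}\longrightarrow\frac{\lambda^\alpha}{\alpha}.
\]
Since $a_{t+r}=u(r,a_t)$, (\ref{EqDerivative}) gives $1\leq\psi(a_{t+r})/\psi(a_t)\leq e^{\psi'(a_1)r}$ for $t\geq1$. Therefore $\int_0^{s_t}\psi(a_{t+r})\,dr\sim s_t\,\psi(a_t)$. The result follows from (\ref{EqHazard}) with $\lambda/f(t)$ in place of $\lambda$.\qed

\end{document}
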